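\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\def\qed{\hspace*{\fill} $\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof. }}{{\qed}}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1. }}{{\qed}}

\newcommand\Pm{\mathcal{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\first{{\mbox{\sl first}}}
\newcommand\INT{\mbox{\sc Int}}

\title{Nearly Tight Bounds for Boolean Matrix Multiplication\\ from a Short Summary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a model for Boolean matrix multiplication (BMM) motivated by algorithms based on graph decompositions.
An algorithm first computes an arbitrary $s$-bit summary of the two $n\times n$ matrices.
It then obtains each entry of the product by a communication protocol between the corresponding row and column, both of which see the summary.
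We show that the optimal total communication is $n^4/s$, up to a factor $2^{O(\sqrt{\log n})}$, for all $s$ from $n$ to $n^{2-o(1)}$.
Thus summaries of $n^{1+o(1)}$ bits force almost cubic cost, even with randomization and non-monotone operations,
while summaries of $n^{1+\varepsilon}$ bits allow truly subcubic cost.
The upper bound is by sampling. The lower bound combines the $(r,t)$-graphs of Ruzsa and Szemer\'edi with a direct product theorem for disjointness.
\end{abstract}

\section{Introduction}

Let $\Pm$ and $\Q$ be $n\times n$ Boolean matrices, viewed as the two edge sets of a graph with layers $A,B,C$.
Their Boolean product records which pairs in $A\times C$ are joined by a path through $B$.
Algebraic methods compute it in time $n^{9/4+o(1)}$ \cite{OAI26}.
Methods that work directly with the graph, usually called {\em combinatorial}, are far slower.
The Four Russians Algorithm \cite{ADKF70} and its successors \cite{BW12,Chan15,Yu15} save polylogarithmic factors over $n^3$.
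Abboud, Fischer, Kelley, Lovett and Meka \cite{AFKLM24} used a new graph decomposition to save a factor $2^{\Omega((\log n)^{1/7})}$,
and Cui, Liu and Woodruff \cite{CLW26} raised this to $2^{\Omega(\sqrt{\log n})}$.

The central question is whether a combinatorial algorithm can save a power of $n$.
This paper falls short of answering it. We prove no new bound on running time, and our results concern one restricted model.

The question we do answer is suggested by the decomposition algorithms.
They start by extracting a small amount of global information from the input, typically a list of vertex sets.
This information then tells them which parts of the search for paths can be skipped.
How much of the search can be avoided with $s$ bits of global information, if these bits may be chosen in the best possible way?
We show that the answer is a factor of about $s/n$, the number of bits per vertex.

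\subsection{Combinatorial models}

In Angluin's model \cite{Ang76}, the rows of the product are built as unions of rows of $\Q$, and $\Theta(n^2/\log n)$ unions are needed.
Das, Kouck\'y and Saks \cite{DKS18}, whose paper is our starting point, made sparse and repeated unions cheap.
They proved a lower bound of $n^3/2^{O(\sqrt{\log n})}$ in that model, and of $n^{7/3}/2^{O(\sqrt{\log n})}$ when rows may first be cut into intervals.
They asked for models that reflect more recent algorithms.

Our model restricts the flow of information and leaves the operations unrestricted.
A {\em summary algorithm} has two stages. In the first it reads both matrices and writes down $s$ bits, at no cost.
In the second, each entry $(i,j)$ is computed separately by two players.
One holds row $i$ of $\Pm$, the other holds column $j$ of $\Q$, and both hold the summary.
The cost is the number of bits they exchange, summed over all entries.
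In this model one can describe a decomposition, scan its sparse pieces, and sample paths in the pieces that have many of them (Proposition~\ref{p-decomp}).

\begin{theorem}[Informal statement]
With summaries of $s\ge n$ bits, the cost of Boolean matrix multiplication is at least $n^4/(s\cdot 2^{O(\sqrt{\log(2s/n)})})$.
\end{theorem}

In particular the cost is $\Omega(n^3)$ for $s=O(n)$, and $n^{3-o(1)}$ for $s=n^{1+o(1)}$.
The bound holds for randomized algorithms, and also when the second player sees all of $\Q$. It is nearly tight.

\begin{theorem}[Informal statement]
With summaries of $s\le n^2$ bits, Boolean matrix multiplication can be done at cost $O(n^4\log^2 n/s)$.
\end{theorem}

The model has two limitations, one for each theorem.
Work can be shared between entries only through the summary, and our hard instances become easy once somewhat more than $s$ bits can be shared.
Also, the players compute for free, so the upper bound does not give a fast algorithm.

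\subsection{Our techniques}

The upper bound starts from the naive algorithm, which scans a column until it meets an element of the row.
The position at which a scan stops takes about $\log n$ bits to record, yet together with the column it reveals the outcome of every test in that scan.
The summary stores a few random columns and their stopping positions against all rows.
A test needed by many columns is then likely to be answered already.
Exploiting sampled disjoint sets in this way goes back to Babai, Frankl and Simon \cite{BFS86}.
Related ideas appear in the protocols with advice of Chattopadhyay, Edmonds, Ellen and Pitassi \cite{CEEP12}.
The closest results are the cell-probe bounds for Boolean matrix-vector multiplication of Larsen and Williams \cite{LW17}
and of Chakraborty, Kamma and Larsen \cite{CKL18}.

For the lower bound we use the unique paths of an $(r,t)$-graph, as in \cite{DKS18}, to place many instances of set disjointness in one product.
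The difficulty is that the summary depends on both matrices and may simply contain answers.
We therefore split the rows into layers that are independent given $\Q$.
The summary carries little information about a typical layer, so a player who knows only $\Q$ can generate a usable summary with probability that is not too small.
A cheap algorithm would then contradict Klauck's direct product theorem \cite{Kla10}.
The link between help bits and direct products is familiar from the work of Nisan, Rudich and Saks \cite{NRS99} on decision trees.

\section{Notation and preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. Logarithms are binary.

\subsection{Matrices}

The rows of $\Pm$ are indexed by $A$, the columns of $\Q$ by $C$, and the middle dimension by $B$.
Each of these sets has size $n$, and we identify it with $[n]$ when convenient. For $i\in A$ and $j\in C$ put
$$x_i=\{b\in B;\; \Pm_{i,b}=1\},\qquad y_j=\{b\in B;\; \Q_{b,j}=1\}.$$
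Let $\INT(x,y)$ be $1$ if $x\cap y\neq\emptyset$ and $0$ otherwise. Entry $(i,j)$ of the product is $\INT(x_i,y_j)$.

\subsection{Model}

\noindent{\bf Summary algorithm.}
An {\em $s$-bit summary algorithm} consists of a map $\sigma$ from pairs $(\Pm,\Q)$ to $\{0,1\}^s$
and a deterministic two-party protocol $\Pi_{z,i,j}$ for each $z\in\{0,1\}^s$, $i\in A$ and $j\in C$.
In $\Pi_{z,i,j}$ Alice receives $x_i$, Bob receives $y_j$, and the transcript determines the output.
The algorithm is {\em correct} on $(\Pm,\Q)$ if, for $z=\sigma(\Pm,\Q)$, every $\Pi_{z,i,j}$ outputs $\INT(x_i,y_j)$.

\smallskip
\noindent{\bf Cost.}
The cost on $(\Pm,\Q)$ is the total length of these $n^2$ transcripts. The cost of the algorithm is its maximum cost over all inputs.

\smallskip
\noindent{\bf Randomization.}
A {\em randomized} algorithm of cost $W$ is a distribution over algorithms of cost at most $W$
that is correct on each input with probability at least $2/3$.

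\smallskip
\noindent{\bf Decompositions.}
A {\em piece} consists of sets $A_\ell\subseteq A$, $C_\ell\subseteq C$ and masks $E_\ell\subseteq A_\ell\times B$, $F_\ell\subseteq B\times C_\ell$. Put
$$x_i^\ell=\{b\in x_i;\;(i,b)\in E_\ell\},\qquad y_j^\ell=\{b\in y_j;\;(b,j)\in F_\ell\}.$$
A list of pieces is a {\em decomposition} of $(\Pm,\Q)$ if $x_i\cap y_j=\bigcup_\ell (x_i^\ell\cap y_j^\ell)$ for all $i,j$. Its {\em work} is
$$\sum_\ell\ \sum_{(i,j)\in A_\ell\times C_\ell}\left(1+\frac{\min\{|x_i^\ell|,|y_j^\ell|\}}{|x_i^\ell\cap y_j^\ell|+1}\right).$$
A piece needs little work if one of its two sides is sparse, or if almost all of its pairs are joined by many paths.
These are the two kinds of pieces that regularity decompositions such as that of \cite{AFKLM24} aim for.
A decomposition determined by a list of $K$ vertex sets can be described by $O(Kn)$ bits.

\begin{proposition}\label{p-decomp}
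Fix a way of describing lists of pieces by $s$ bits. Suppose that every input has a decomposition of work at most $W$ that can be so described.
Then there is a correct $(s+n\lceil\log n\rceil)$-bit summary algorithm of cost $O(W\log n)$.
\end{proposition}

\begin{proof}
The summary contains the decomposition and an ordering of $B$.
To compute entry $(i,j)$, the players treat each piece with $(i,j)\in A_\ell\times C_\ell$ in turn.
They exchange the sizes of $x_i^\ell$ and $y_j^\ell$.
The owner of the smaller set names its elements in the given order, until the other player reports a common element or the set is exhausted.

Under a random ordering, an element outside $x_i^\ell\cap y_j^\ell$ precedes all common elements with probability $1/(|x_i^\ell\cap y_j^\ell|+1)$.
So the expected total number of named elements is at most $W$, and we choose an ordering that achieves this.
Sizes are exchanged at most $W$ times, and each step takes $O(\log n)$ bits.
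\end{proof}

\subsection{$(r,t)$-graphs}

A matching is {\em induced} if the graph has no other edge between the vertices it covers.
An {\em $(r,t)$-graph} is an edge-disjoint union of $t$ induced matchings with $r$ edges each. We need the following bipartite form.

\begin{lemma}[Ruzsa and Szemer\'edi \cite{RS78}]\label{l-rs}
There is a constant $\beta$ such that for every $T\ge3$ there is a bipartite $(r,t)$-graph with $T$ vertices on each side,
$t\le T$, and at least $T^2/2^{\beta\sqrt{\log T}}$ edges.
\end{lemma}

\begin{proof}
Let $t=\lfloor T/3\rfloor$. By Behrend's theorem \cite{Beh46} there is a set $S\subseteq[t]$ of size $t/2^{O(\sqrt{\log T})}$
with no nontrivial three-term arithmetic progression.
Both sides of the graph are copies of $[T]$, and for $w\in[t]$ we take $M_w=\{(w+d,w+2d);\;d\in S\}$.
An edge determines $w$ and $d$, so these matchings are edge-disjoint.
If $(w+d_1,w+2d_2)$ is an edge with $d_1,d_2\in S$, then $2d_2-d_1\in S$, which forces $d_1=d_2$. Hence $M_w$ is induced.
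\end{proof}

\subsection{Direct products and information}

Let $\INT_m^k$ be the following problem. Alice has sets $X=(X_1,\dots,X_k)$ and Bob has sets $Y=(Y_1,\dots,Y_k)$, all contained in $[m]$.
They must output all $k$ values $\INT(X_e,Y_e)$.

\begin{theorem}[Klauck \cite{Kla10}]\label{t-klauck}
There are constants $\alpha>0$ and $m_0$ such that the following holds for all $m,k\ge m_0$.
Every public-coin protocol for $\INT_m^k$ that uses at most $\alpha km$ bits has worst-case success probability at most $2^{-\alpha k}$.
\end{theorem}

By the minimax theorem, there is a distribution $\mu_{m,k}$ on pairs $(X,Y)$ under which every protocol
with at most $\alpha km$ bits succeeds with probability at most $2^{-\alpha k}$.

We write $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. The next fact is standard.

\begin{lemma}\label{l-resample}
Let $X,Y,Z$ be finite random variables. Let $Z'$ be drawn from the distribution of $Z$ given $Y$, independently of $X$ given $Y$.
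If a set $G$ satisfies $\Pr[(X,Y,Z)\in G]\ge 1/2$, then
$$\Pr[(X,Y,Z')\in G]\ge 2^{-2I(X;Z\mid Y)-2}.$$
\end{lemma}

\begin{proof}
Call the two probabilities $p$ and $p'$. The relative entropy of $(X,Y,Z)$ with respect to $(X,Y,Z')$ is $I(X;Z\mid Y)$.
By the data processing inequality,
$$I(X;Z\mid Y)\ \ge\ p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'}\ \ge\ \frac12\log\frac1{p'}-1 .$$
\end{proof}

\section{Summaries from sampled columns}

\begin{theorem}\label{t-upper}
For every $t\in[n]$ there is a deterministic summary algorithm, correct on all inputs,
with summaries of $tn(1+\lceil\log(n+1)\rceil)$ bits and cost $O(n^3\log n/t)$.
Consequently, for $n\le s\le n^2$, summaries of $s$ bits allow cost $O(n^4\log^2n/s)$.
\end{theorem}

Let $\first(i,j)$ be the least element of $x_i\cap y_j$, or $n+1$ if there is none. The elements tested by a naive scan of $y_j$ form the set
$$D_{i,j}=\{b\in y_j;\; b\le\first(i,j)\}.$$
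Given columns $j_1,\dots,j_t$, let $K_i=D_{i,j_1}\cup\dots\cup D_{i,j_t}$.

\begin{lemma}\label{l-sample}
For every input there are columns $j_1,\dots,j_t$ such that $\sum_{i,j}|D_{i,j}\setminus K_i|\le n^3/t$.
\end{lemma}

\begin{proof}
Choose the columns uniformly and independently. Fix $i\in A$ and $b\in B$, and let $d$ be the number of columns $j$ with $b\in D_{i,j}$.
The pair $(i,b)$ contributes $d$ to the sum if $b\notin K_i$, and nothing otherwise. Its expected contribution is
$$d(1-d/n)^t\le d\,e^{-dt/n}\le n/t .$$
Summing over the $n^2$ pairs proves the lemma.
\end{proof}

\begin{proofof}{Theorem~\ref{t-upper}}
Take the columns from Lemma~\ref{l-sample}. The summary lists the sets $y_{j_h}$ and the numbers $\first(i,j_h)$, for all $i\in A$ and $h\in[t]$.
It has the stated length and determines every $K_i$.
It also determines $x_i\cap K_i$, because an element $b\in D_{i,j_h}$ lies in $x_i$ exactly when $b=\first(i,j_h)$.

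To compute entry $(i,j)$, Bob goes through $y_j$ in increasing order.
If the current element $b$ is in $K_i$, the summary tells him whether $b\in x_i$. Otherwise he sends $b$, and Alice answers with one bit.
He announces $1$ at the first element of $x_i$, and $0$ if he finds none.
The output is correct, and he asks exactly $|D_{i,j}\setminus K_i|$ questions.
The cost is therefore $O((n^3/t+n^2)\log n)=O(n^3\log n/t)$.

For the last claim, take the largest $t$ whose summary fits into $s$ bits.
If even $t=1$ does not fit, then $s=O(n\log n)$ and it suffices for Bob to send his whole column.
\end{proofof}

\section{Arbitrary summaries}

We now show that no choice of summary does much better.

\begin{theorem}\label{t-lower}
There is a constant $c>0$ such that the following holds for all large $n$ and all $s$ with $n\le s\le n^2/2^{c\sqrt{\log n}}$.
Every randomized $s$-bit summary algorithm has cost at least
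$$\frac{n^4}{s\cdot 2^{c\sqrt{\log(2s/n)}}}.$$
This remains true if Bob receives the whole matrix $\Q$ in every protocol.
\end{theorem}

We first describe the hard instances, then bound the cost in terms of their parameters, and finally choose the parameters.

\subsection{The hard instances}

Fix $T$ with $3\le T\le n$. Let $H$ be the graph from Lemma~\ref{l-rs}, with sides $U,V$ and matchings $M_1,\dots,M_t$.
Let $k$ be its number of edges, and let $m=\lfloor n/T\rfloor$.
We regard $U\times[m]$, $[t]\times[m]$ and $V\times[m]$ as subsets of $A$, $B$ and $C$, respectively.

Let $Y,X^1,\dots,X^m$ be $k$-tuples of subsets of $[m]$, indexed by the edges of $H$.
For each $w\in[t]$, each edge $e=(u,v)\in M_w$ and all $p,q,b\in[m]$, set
$$\Pm_{(u,p),(w,b)}=1\iff b\in X^p_e,\qquad\qquad \Q_{(w,b),(v,q)}=1\iff b\in Y_e .$$
All other entries are zero. No entry is defined twice, since each $M_w$ is a matching.
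The matrix $\Q$ depends only on $Y$. The rows $(u,p)$ with a fixed $p$ form {\em layer $p$}, and they depend only on $X^p$.

\begin{lemma}\label{l-entry}
For every edge $e=(u,v)$ of $H$ and all $p,q\in[m]$, entry $((u,p),(v,q))$ of the product is $\INT(X^p_e,Y_e)$.
\end{lemma}

\begin{proof}
If a path from $(u,p)$ to $(v,q)$ passes through $(w,b)$, then $M_w$ covers both $u$ and $v$.
Since $M_w$ is induced, it is the matching that contains $e$. For this $w$, the path exists exactly when $b\in X^p_e\cap Y_e$.
\end{proof}

\subsection{The cost of one layer}

\begin{lemma}\label{l-layer}
Suppose that $m,k\ge m_0$, $\alpha k>4$ and $s\le\alpha km/12$.
Then every randomized $s$-bit summary algorithm has cost $W\ge\alpha km^3/36$, even if Bob receives all of $\Q$.
\end{lemma}

\begin{proof}
Draw $Y$ from its marginal under $\mu_{m,k}$. Given $Y$, draw $X^1,\dots,X^m$ independently from the conditional distribution of $X$.
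Each pair $(X^p,Y)$ then has distribution $\mu_{m,k}$.
Form $\Pm$ and $\Q$ as above, and fix the coins of the algorithm so that it is correct with probability at least $2/3$ on this random input.
Let $Z=\sigma(\Pm,\Q)$.

\smallskip
\noindent{\bf Choosing a layer.}
The $X^p$ are independent given $Y$, so
$$\sum_{p=1}^m I(X^p;Z\mid Y)\le I(X^1,\dots,X^m;Z\mid Y)\le s .$$
Let $W_{p,q}$ be the number of bits spent on the $k$ entries $((u,p),(v,q))$, where $(u,v)$ ranges over the edges of $H$.
These sets of entries are disjoint for different pairs $(p,q)$, so $\sum_{p,q}W_{p,q}\le W$.
By Markov's inequality, each of the conditions
$$I(X^p;Z\mid Y)\le 3s/m,\qquad \mathbb{E}[W_{p,q}]\le 3W/m^2$$
fails for at most a third of the pairs $(p,q)$. Fix a pair that satisfies both, and put $L=18W/m^2$.

A triple $(X,Y,z)$ determines the runs of the $k$ protocols $\Pi_{z,(u,p),(v,q)}$, with $X$ in the role of $X^p$.
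Let $G$ be the set of triples for which these runs use at most $L$ bits in total and output the $k$ values $\INT(X_e,Y_e)$.
By Lemma~\ref{l-entry} and Markov's inequality,
$$\Pr[(X^p,Y,Z)\in G]\ge 2/3-1/6=1/2 .$$

\noindent{\bf A protocol without a summary.}
Consider the following protocol for $\INT_m^k$ on an input $(X,Y)$ drawn from $\mu_{m,k}$.
Bob samples $Z'$ from the distribution of $Z$ given $Y$, and sends it to Alice.
Alice builds layer $p$ from $X$, and Bob builds $\Q$ from $Y$.
They run the $k$ protocols with summary $Z'$, and give up if more than $L$ further bits would be needed.

This protocol uses at most $s+L$ bits and succeeds whenever $(X,Y,Z')\in G$.
By Lemma~\ref{l-resample}, its success probability is at least
$$2^{-6s/m-2}\ge 2^{-\alpha k/2-2}>2^{-\alpha k}.$$
By the choice of $\mu_{m,k}$ we must have $s+L>\alpha km$. Hence $L\ge\alpha km/2$, and $W=Lm^2/18\ge\alpha km^3/36$.
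\end{proof}

\subsection{The main proof}

\begin{proofof}{Theorem~\ref{t-lower}}
Let $\Lambda=\max\{12/\alpha,m_0\}$, and fix a constant $\gamma\ge1$ with $\gamma-\beta\sqrt{\gamma+2}\ge\log\Lambda$.
We prove the theorem with $c=2\gamma+8$. Put
$$h=\log(2s/n)\ge1,\qquad T=\big\lceil 2^{h+\gamma\sqrt h}\big\rceil .$$
Then $3\le T\le (4s/n)2^{\gamma\sqrt h}$. The upper bound on $s$ gives $h\le\log n$ and $T\le 4n\,2^{(\gamma-c)\sqrt{\log n}}$.
So for large $n$ we have $m\ge m_0$ and $m\ge n/(2T)$.

Since $\log T\le(\gamma+2)h$, Lemma~\ref{l-rs} gives
$$\frac kT\ \ge\ 2^{h+(\gamma-\beta\sqrt{\gamma+2})\sqrt h}\ \ge\ \Lambda\cdot\frac{2s}{n}.$$
It follows that $k\ge m_0$, $\alpha k>4$ and $km\ge \Lambda s\ge12s/\alpha$. Lemma~\ref{l-layer} therefore applies, and
$$W\ \ge\ \frac{\alpha km}{36}\cdot m^2\ \ge\ \frac s3\cdot\frac{n^2}{4T^2}\ \ge\ \frac{n^4}{192\,s\,2^{2\gamma\sqrt h}}\ \ge\ \frac{n^4}{s\,2^{c\sqrt h}} .$$
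\end{proofof}

\end{document}
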